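\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bR{\mathbb{R}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\epsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fronts in a time-fractional Amari model]{The location of fronts in a time-fractional Amari model with Heaviside or sigmoidal firing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-fractional Amari equation of order $\alpha\in(0,1)$ with an unbalanced Heaviside or sigmoidal firing rate. We prove that every solution with bounded front-like initial data converges to the asymptotic traveling wave at the exact rate $t^{-\alpha}$, and we determine the second-order term of its threshold location. The data need not be monotone or continuous, and the connectivity kernel need not have any moment. The tail of the kernel alone can delay the front by a power of $t$ or by $\log t$. For the Heaviside rate and eventually monotone continuous data, we derive an ordinary differential equation which gives the threshold location up to a constant and $o(1)$. This last result requires a weak decay condition on the kernel when $\alpha\le1/2$.
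\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Neural field equations describe the mean activity of spatially extended populations of neurons, and their basic example is due to Amari \cite{Amari}. Memory was introduced into this model in \cite{Gonzalez} by means of the Caputo derivative $\partial_t^\alpha$ of order $\alpha\in(0,1)$. With connectivity kernel $K$ and firing rate $F$, the Cauchy problem is
\begin{equation}\label{eq:main}
\partial_t^\alpha u=K*F(u)-u\quad(t>0,\ x\in\bR),\qquad u(0,\cdot)=u_0. \tag{TfA}
\end{equation}
The Caputo derivative starts at $t=0$, so \eqref{eq:main} is not invariant under time shifts. Invariance is restored by moving the starting time to $-\infty$. The traveling waves of the resulting equation are called asymptotic traveling waves.

Ishii \cite{Ishii} proved that such a wave attracts actual solutions of \eqref{eq:main}. His theorem concerns the Heaviside firing rate and $C^1$ data with $u_0'<0$ that connect the two stable states. It gives uniform convergence to the profile in the frame of the threshold location $x^*(t)$, and $x^*(t)=ct+o(t)$. The proof reduces the problem to a Volterra equation for a single threshold point. Four questions are left open in \cite[Section~7]{Ishii}: non-monotone data, the rate of convergence when $c\ne0$, the second-order asymptotics of $x^*$, and sigmoidal firing rates.

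In this paper we answer these questions for front-like data and nonzero speed. Our main object is the front location. A solution differs from the wave because it remembers $u_0$ in place of the past of the wave. We show that the second-order term of $x^*$ is an integral of this difference along the path of the front. Slowly decaying positive data advance the front, and in the Heaviside model slowly decaying kernels delay it. For that model we go on to a nonlinear law of motion, which captures all unbounded terms of $x^*$.

For $\alpha=1$ and smooth $F$, the existence and uniqueness of fronts are due to Ermentrout and McLeod \cite{EM}, who also considered other temporal kernels. Global stability is due to Chen \cite{Chen}. Interface dynamics for the Heaviside rate are studied in \cite{FK}. A bistable profile equation of the same convolution type as ours, with exponentially decaying kernel, is treated in \cite{GHK}. For the time-fractional bistable reaction-diffusion equation, Kitamachi and Ishii \cite{KI} constructed the asymptotic traveling wave and conjectured convergence to it.

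The main difficulty is that the memory decays like $t^{-\alpha}$, which is not integrable. Barriers of the type introduced by Fife and McLeod \cite{FM} therefore drift apart. We use them together with a contact argument to show that a single front forms. We then adapt the compactness method for improvement of flatness, which goes back to De Giorgi (see \cite{Savin}). The Liouville theorem needed there uses the extremal-increment argument of Choquet and Deny \cite{CD}, a nonlinear form of which appears in \cite[Section~3.4]{Ishii}.

Section~\ref{sec:main} contains the assumptions and results. We construct the wave in Section~\ref{sec:wave}, show that a single front forms in Section~\ref{sec:single}, and prove convergence in Section~\ref{sec:conv}. Section~\ref{sec:loc} treats the threshold location, and Section~\ref{sec:dis} lists the cases that remain open.

\section{Main results}\label{sec:main}

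We keep the hypothesis of \cite{Ishii} on the kernel, with the mass normalized to one:
\begin{equation}\label{K}
K\in L^1(\bR)\cap BC(\bR),\quad K\ge0,\quad K(0)>0,\quad K\text{ even},\quad \int_\bR K=1. \tag{K}
\end{equation}
We put $\cK(x):=\int_x^\infty K$. Let $u_T\in(0,1)$. The firing rate is of one of the following two types.
\begin{itemize}
\item[(FH)] $F(u)=H(u-u_T)$, where $H$ is the Heaviside function.
\item[(FS)] $F\in C^1(\bR)$ is bounded, non-decreasing, and strictly increasing on $[0,1]$. Its fixed points are exactly $0,u_T,1$, and $F'(0),F'(1)<1$.
\end{itemize}
We write $\rho_1:=F'(1)$, so that $\rho_1=0$ under (FH). We assume that the problem is unbalanced:
\begin{equation}\label{U}
\int_0^1F(u)\,du>\frac12 . \tag{U}
\end{equation}
Under (FH) this means $u_T<1/2$. The opposite inequality is reduced to \eqref{U} by passing to $1-u(t,-x)$. The initial datum is any bounded Borel function with
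\begin{equation}\label{I}
\limsup_{x\to+\infty}u_0(x)<u_T<\liminf_{x\to-\infty}u_0(x). \tag{I}
\end{equation}
These assumptions are in force throughout the paper.

Let $f(t):=E_\alpha(-t^\alpha)$, where $E_\alpha$ is the Mittag--Leffler function, and let $g:=-f'$. It is known that $g$ is a positive decreasing probability density on $(0,\infty)$ and that $t^\alpha f(t)\to1/\Gamma(1-\alpha)$. Also, for continuous $k$, the solution of $\partial_t^\alpha v+v=k$ is
\begin{equation}\label{voc}
v(t)=f(t)v(0)+\int_0^tg(t-s)k(s)\,ds .
\end{equation}
See \cite[Lemmas~3.1 and~3.2]{Ishii}. We set $F^\pm(u):=F(u\pm0)$ and write $w\in F(u)$ if $F^-(u)\le w\le F^+(u)$ almost everywhere.

\begin{definition}
A \textbf{solution} of \eqref{eq:main} is a bounded Borel function $u$ such that, for some measurable $w\in F(u)$,
\begin{equation}\label{mild}
u(t,x)=f(t)u_0(x)+\int_0^tg(t-s)\,(K*w(s))(x)\,ds\qquad(t\ge0,\ x\in\bR).
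\end{equation}
Its \textbf{threshold location} is $x^*(t):=\sup\{x: u(t,x)\ge u_T\}$.
\end{definition}

A solution exists: iterating \eqref{mild} with $w=F^+(u)$ from a large constant gives a decreasing sequence, and $F^+$ is right-continuous. We do not claim uniqueness under (FH). Our results hold for every solution, and in particular for the front solutions of \cite{Ishii}.

\begin{definition}
Let $J_c(z):=\int_0^\infty g(r)K(z+cr)\,dr$. A pair $(c,\phi)$ is an \textbf{asymptotic traveling wave} if, for some $W\in F(\phi)$,
\begin{equation}\label{ATW}
\phi=J_c*W,\qquad \phi(-\infty)=1,\quad\phi(+\infty)=0. \tag{ATW}
\end{equation}
\end{definition}

This is the integral form of the profile equation in \cite{Ishii}. Under (FH), the following preliminary result corresponds to \cite[Theorem~2.4]{Ishii}.

\begin{theorem}\label{thm:wave}
There is an asymptotic traveling wave $(c,\phi)$ with $c>0$, $\phi\in C^1(\bR)$ non-increasing, and $\phi(0)=u_T$. Every asymptotic traveling wave has speed $c$, and its profile is a translate of $\phi$.
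\end{theorem}

From now on $(c,\phi)$ is this wave, and
\[
W:=F(\phi),\qquad V:=K*W,\qquad\psi:=-\phi'.
\]
Our first main result extends \cite[Theorem~2.5]{Ishii} and gives its exact rate.

\begin{theorem}\label{thm:conv}
Every solution satisfies
\begin{equation}\label{rate}
\sup_{z\in\bR}|u(t,x^*(t)+z)-\phi(z)|=O(t^{-\alpha})\qquad(t\to+\infty).
\end{equation}
No choice of frame improves this rate:
\begin{equation}\label{lower}
\liminf_{t\to+\infty}t^\alpha\inf_{y\in\bR}\sup_{z\in\bR}|u(t,y+z)-\phi(z)|\ge\frac{\liminf_{x\to-\infty}u_0(x)}{(1-\rho_1)\Gamma(1-\alpha)} .
\end{equation}
If $0\le u_0\le1$, $u_0(-\infty)=1$ and $u_0(+\infty)=0$, then
\begin{equation}\label{exact}
\lim_{t\to+\infty}t^\alpha\sup_{z\in\bR}|u(t,x^*(t)+z)-\phi(z)|=\frac1{(1-\rho_1)\Gamma(1-\alpha)} .
\end{equation}
\end{theorem}

To describe the threshold location, define
\[
b(t,x):=f(t)u_0(x)-\int_0^\infty g(t+r)V(x+cr)\,dr,\qquad
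Y(t,\cdot):=\sum_{j\ge0}\rho_1^{\,j}K^{*j}*b(t,\cdot).
\]
The function $b$ compares the memory of $u_0$ with the memory of the past of the wave, and $Y=b+\rho_1K*Y$. Their size is measured by
\[
m(x):=\cK(x)+\sup_{y\ge x}|u_0(y)|,\qquad N(t):=\int_0^ts^{-\alpha}m(s)\,ds .
\]
Let $\nu:=\delta_0/\psi(0)$ under (FH) and $\nu:=F'(\phi(z))\,dz$ under (FS), and put
\[
\zeta(z):=\int_0^\infty rg(r)|V'(z+cr)|\,dr.
\]
By Lemma~\ref{lem:linear} below, there is exactly one number $\Lambda$ for which $\chi-J_c*(\chi\nu)=1-\Lambda\zeta$ has a solution $\chi\in BC(\bR)$, and $\Lambda>0$.

\begin{theorem}\label{thm:second}
The following hold for every solution as $t\to+\infty$.
\begin{itemize}
\item[(i)] If $N(+\infty)<\infty$, then $x^*(t)-ct$ has a finite limit $x_\infty$. If $m\in L^1(0,\infty)$, then $x^*(t)=ct+x_\infty+O(t^{-\alpha})$.
\item[(ii)] If $N(+\infty)=\infty$, then
\begin{equation}\label{second}
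x^*(t)=ct+\Lambda(1-\rho_1)\int_0^tY(s,cs)\,ds+o(N(t)).
\end{equation}
\end{itemize}
\end{theorem}

Under (FH) all terms are explicit. The speed solves $G(c)=u_T$, where $G(v):=\int_0^\infty g(r)\cK(vr)\,dr$. We have $\Lambda=1/\zeta(0)=-1/G'(c)$, and \eqref{second} becomes
\begin{equation}\label{secondH}
x^*(t)=ct+\Lambda\int_0^t\Big[f(s)u_0(cs)-\int_s^\infty g(r)\cK(cr)\,dr\Big]ds+o(N(t)).
\end{equation}
Our last theorem reduces the error to $o(1)$. It covers all the data of \cite{Ishii}, and its hypothesis \eqref{K2} holds automatically if $\alpha>1/2$.

\begin{theorem}\label{thm:law}
Assume {\rm(FH)} and
\begin{equation}\label{K2}
\int_1^\infty x^{-2\alpha}\cK(x)\,dx<\infty,
\end{equation}
and let $u_0$ be continuous and monotone near $+\infty$. Then the differential equation
\begin{equation}\label{law}
u_T=f(t)u_0(\xi(t))+\int_0^tg(r)\cK(r\xi'(t))\,dr
\end{equation}
has $C^1$ solutions defined for all large $t$. For each of them, and each solution of \eqref{eq:main}, the difference $x^*(t)-\xi(t)$ has a finite limit.
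\end{theorem}

\begin{example}
(a) Suppose that $u_0(+\infty)=a\ne0$. For either firing rate, $(1-\rho_1)Y(s,cs)\sim af(s)$, and hence
\[
x^*(t)-ct\sim\frac{\Lambda a}{\Gamma(2-\alpha)}\,t^{1-\alpha}.
\]
Suppose in addition that (FH) holds, that $u_0=a$ near $+\infty$, and that $\int_1^\infty x^{-\alpha}\cK<\infty$. Then \eqref{law} gives $\xi'=G^{-1}(u_T-af)$ up to an integrable error, so for large fixed $t_0$,
\[
x^*(t)=\int_{t_0}^tG^{-1}\big(u_T-af(s)\big)\,ds+x_\infty+o(1).
\]

(b) Assume (FH), and let $u_0$ decrease to $0$. The two terms in \eqref{secondH} are comparable to $\int_0^ts^{-\alpha}u_0(s)\,ds$ and $\int_0^ts^{-\alpha}\cK(s)\,ds$. For the second term this follows from
\[
(f(s)-f(2s))\cK(2cs)\le\int_s^\infty g(r)\cK(cr)\,dr\le f(s)\cK(cs).
\]
Thus $x^*(t)-ct\to+\infty$ if only the first integral diverges, and $x^*(t)-ct\to-\infty$ if only the second does. Neither part of the hypothesis of Theorem~\ref{thm:second}(i) can therefore be dropped. For instance, if $u_0\in L^1(0,\infty)$ and $\cK(x)\sim kx^{-\gamma}$ with $k>0$ and $0<\gamma\le1-\alpha$, then
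\[
x^*(t)-ct\sim-\frac{\Lambda\alpha k}{(\alpha+\gamma)c^\gamma\Gamma(1-\alpha)}\int_1^ts^{-\alpha-\gamma}\,ds .
\]
The delay is logarithmic at $\gamma=1-\alpha$.
\end{example}

\section{Construction of asymptotic traveling waves}\label{sec:wave}

We first construct the wave and then collect some estimates for it. Each $J_c$ is a continuous probability density with $J_c(0)>0$, and $c\mapsto J_c$ is continuous in $L^1$. For $c\neq0$, $J_c$ is the convolution of an integrable function with a bounded one. It is then uniformly continuous, and so belongs to $C_0(\bR)$.

\begin{proposition}\label{prop:wave}
There is a wave with $c>0$, $\phi(0)=u_T$ and $0\le\psi\in C_0(\bR)$. Moreover, $\psi>0$ wherever $\phi>0$, and $\psi>0$ everywhere under {\rm(FS)}.
\end{proposition}

\begin{proof}
Under (FH) we take the wave $\phi(z)=\int_0^\infty g(r)\cK(z+cr)\,dr$ of \cite{Ishii}, where $G(c)=u_T<G(0)$. Then $\psi=J_c$, and the assertions are immediate. Assume (FS).

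\textbf{Step 1: Truncation.} Given a continuous non-increasing $\varphi:[-n,n]\to[0,1]$, let $w=F(\varphi)$ on $[-n,n]$, $w=1$ to the left, and $w=0$ to the right. The function
\[
c\longmapsto J_c*w(0)=\int_0^\infty g(r)(K*w)(cr)\,dr
\]
is continuous and non-increasing from $1$ to $0$. If it is constant on an interval, then $K*w$ is constant on $[0,\infty)$ or on $(-\infty,0]$, and the constant is $0$ or $1$. It therefore equals $u_T$ at a unique $c(\varphi)$, which is continuous in $\varphi$. The map $\varphi\mapsto J_{c(\varphi)}*w$ is continuous, with values that are $\|K\|_\infty$-Lipschitz. Schauder's theorem gives $c_n$, $w_n$ and $\phi_n=J_{c_n}*w_n$, with $\phi_n(0)=u_T$ and $w_n=F(\phi_n)$ on $[-n,n]$. Choose $z_n^-<0<z_n^+$ with $\phi_n(z_n^+)=u_T/2$ and $\phi_n(z_n^-)=(1+u_T)/2$.

\textbf{Step 2: Bounds on the speed.} Take $\theta\in(u_T/2,u_T)$ with $F(\theta)<u_T/2$, and let $\phi_n(y_n)=\theta$. The $L^1$ distance between $g$ and its translates gives $|\phi_n(z+y)-\phi_n(z)|\le2(1-f(|y/c_n|))$. So if $c_n\to+\infty$ along a subsequence, then $z_n^+-y_n\to\infty$. This contradicts
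\[
u_T/2=\phi_n(z_n^+)\le K*w_n(z_n^+)\le F(\theta)+\cK(z_n^+-y_n).
\]
The case $c_n\to-\infty$ is excluded in the same way at $z_n^-$. We may thus assume that $c_n\to c$.

\textbf{Step 3: Exclusion of splitting.} Suppose that $z_n^+-z_n^-\to\infty$, and let $(\phi_\pm,w_\pm)$ be subsequential limits of $(\phi_n,w_n)(z_n^\pm+\cdot)$. Since $z_n^+\le n+C$, we have $w_+\le F(\phi_+)$ with equality near $-\infty$. Hence $\phi_+(-\infty)$ is a fixed point of $F$ in $[u_T/2,(1+u_T)/2]$, and equals $u_T$. It follows that
\[
J_c*\phi_+-\phi_+\ge J_c*(\phi_+-F(\phi_+))\ge0,
\]
and the left side is positive at $0$. Similarly, $\phi_-$ is non-constant and $J_c*\phi_--\phi_-\le0$. But $\phi_+*\phi_-'-\phi_-*\phi_+'$ is constant, by integration by parts, so
\[
(J_c*\phi_+-\phi_+)*|\phi_-'|=(J_c*\phi_--\phi_-)*|\phi_+'| .
\]
This is a contradiction. Thus $z_n^\pm$ are bounded along a subsequence, and a limit $\phi$ of $\phi_n$ solves \eqref{ATW}.

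\textbf{Step 4: Properties.} Let $\mu:=-dW$, so that $\psi=J_c*\mu$ and $V=\cK*\mu$. If $\psi(z)=0$, then $W$ is constant near $z$, and so is $\phi$. The zero set of $\psi$ is thus open and closed, hence empty. Since $\cK(x)+\cK(-x)=1$, we have $\int V\,d\mu=1/2$. On the other hand, $\int\phi\,d\mu=1-\int_0^1F<1/2$. If $c\le0$ we would have $\phi\ge V$. Hence $c>0$, and $\psi\in C_0(\bR)$.
\end{proof}

Fix $\eta>0$ and $\rho\in(0,1)$ such that $2\eta<u_T<1-2\eta$ and $F'\le\rho$ on $[-2\eta,2\eta]\cup[1-2\eta,1+2\eta]$. Let
\[
I:=\{z:\eta\le\phi(z)\le1-\eta\}.
\]
Since $\psi>0$ near $I$, there are $A>0$ and $d_0\in(0,\min\{\eta,c/4\})$ with $|\phi(z\pm Ad)-\phi(z)|>d$ for $z\in I$ and $0<d\le d_0$. For such $d$,
\begin{equation}\label{key}
\begin{aligned}
F^+(\phi(z)+d)&\le W(z-Ad)+\rho d\,\one_{z\notin I},\\
F^-(\phi(z)-d)&\ge W(z+Ad)-\rho d\,\one_{z\notin I}.
\end{aligned}
\end{equation}
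The monotonicity of $g$ gives $rg(r)\le2f(r/2)$. Differentiating in the speed and substituting, we obtain, for $c/2\le c_1\le c_2\le2c$ and $\ell\ge0$,
\begin{multline}\label{speed}
\int_\ell^\infty g(r)\big[V(z+c_1r)-V(z+c_2r)\big]dr\\
\le C(c_2-c_1)\int_{c\ell/2}^\infty f\Big(\frac{s}{4c}\Big)|V'(z+s)|\,ds .
\end{multline}
Finally, $\int_\bR[V(y-P)-V(y+P)]\,dy=2P$. So if $X'\ge c/2$, $P>0$ and $t>T$, then
\begin{equation}\label{shift}
\int_{-\infty}^Tg(t-s)\big[V(x-X(s)-P)-V(x-X(s)+P)\big]ds\le CPg(t-T).
\end{equation}

\section{Formation of a single front}\label{sec:single}

In this section we show that a solution is uniformly close to the wave on arbitrarily long time intervals. For bounded $w$, put
\[
\cT w(t,x):=\int_0^\infty g(r)(K*w(t-r))(x)\,dr .
\]
Extend the solution by $u=w=0$ for $t<0$. Then
\begin{equation}\label{approx}
|u-\cT w|\le Cf(t)\qquad(t\ge0).
\end{equation}
Since $\cT$ is a convolution with a function in $L^1(\bR^2)$, it maps bounded sets to uniformly equicontinuous sets. In particular, $u$ is uniformly continuous in $t\ge0$, uniformly in $x$. Also, if $t_n\to\infty$, a subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a function $U$ with
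\[
U=\cT\tilde w,\qquad\tilde w\in F(U),
\]
where $\tilde w$ is a weak-$*$ limit of the translates of $w$. We call $U$ a \emph{limit solution}. We write $Q_B(t,x):=[t-B,t]\times[x-B,x+B]$.

\subsection{Barriers}

\begin{lemma}\label{lem:far}
Let $\delta>0$.
\begin{itemize}
\item[(i)] For large $t$, we have $-\delta\le u(t,\cdot)\le1+\delta$, $\limsup_{x\to+\infty}u(t,x)\le\delta$ and $\liminf_{x\to-\infty}u(t,x)\ge1-\delta$. In particular, limit solutions take values in $[0,1]$.
\item[(ii)] There is $B$ such that the following holds for $t\ge2B$. If $u\le\eta$ on $Q_B(t,x)$, then $u(t,x)\le\delta$. If $u\ge1-\eta$ on $Q_B(t,x)$, then $u(t,x)\ge1-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the upper bounds; the lower bounds are symmetric.

(i) The number $l:=\limsup_{t\to\infty}\sup_xu$ satisfies $l\le F^+(l)$, so $l\le1$. The function $\bar u(t):=\limsup_{x\to+\infty}u(t,x)$ is continuous, and Fatou's lemma gives
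\[
\bar u(t)\le f(t)\bar u(0)+\int_0^tg(t-s)F^+(\bar u(s))\,ds .
\]
Let $\max\{\bar u(0),0\}<\theta<u_T$. Since $F^+(\theta)<\theta$, there is no first time at which $\bar u=\theta$. Hence $l':=\limsup\bar u$ satisfies $l'\le\theta$ and $l'\le F^+(l')$, so $l'\le0$.

(ii) Otherwise there is a limit solution with $U\le\eta$ for $t\le0$ and $U(0,0)\ge\delta$. This contradicts $\sup_{t\le0}U\le\rho\sup_{t\le0}U$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $0<c'\ne c$. For each sufficiently small $\delta>0$ there are $L,T,t_*>0$ such that the following holds for all $t_0\ge T$ and $x_0\in\bR$. If one of the inequalities
\begin{align*}
u&\le\phi(x-x_0-c'(t-t_0))+\delta&&(c'>c),\\
u&\ge\phi(x-x_0-c'(t-t_0))-\delta&&(c'<c),\\
u&\ge\phi(|x-x_0|-c'(t-t_0+t_*))-\delta&&(c'<c)
\end{align*}
holds on $[t_0-L,t_0]\times\bR$, then it holds for all $t\ge t_0$. The number $t_*$ may be increased at will.
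\end{lemma}

\begin{proof}
Let $c'>c$ and $\hat\phi:=J_{c'}*W=\int_0^\infty g(r)V(\cdot+c'r)\,dr$. Then $\hat\phi'\in C_0(\bR)$ and $\hat\phi\le\phi$, with strict inequality wherever $\hat\phi'\ne0$. So $\phi-\hat\phi$ has a positive lower bound on the compact set $\{A|\hat\phi'|\ge(1-\rho)/4\}$. By \eqref{key}, for small $\delta$,
\[
J_{c'}*F^+(\phi+\delta)\le\hat\phi+A\delta|\hat\phi'|+\rho\delta+o(\delta)\le\phi+\delta-2\gamma,\qquad\gamma:=\frac{(1-\rho)\delta}4 .
\]
Thus the first barrier $v$ satisfies $v\ge\cT F^+(v)+2\gamma$. In the same way, the second satisfies $v\le\cT F^-(v)-2\gamma$.

For the third barrier we use that $K$ is even, and consider only $x\ge x_0$. At the point $(t-r,x-y)$, this barrier differs from its version without the absolute value only if $-|y|\le x-y-x_0<0$. In that case both values tend to $1-\delta$ as $t_*\to\infty$, and $F$ is continuous at $1-\delta$. By dominated convergence, $v\le\cT F^-(v)-\gamma$ for $t\ge t_0$ when $t_*$ is large.

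Choose $L,T$ and $\tau>0$ with $(\sup F-\inf F)(f(L)+1-f(\tau))+Cf(T)\le\gamma$. If the inequality holds on $[t_0-L,t_1]$ with $t_1\ge t_0$, then \eqref{approx} extends it up to $t_1+\tau$. Induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:spread}
There is $B_0$ with the following property. For each $c'\in(0,c)$ there are $C,T$ such that, if $t_0\ge T$ and $u\ge1-\eta$ on $Q_{B_0}(t_0,x_0)$, then $u(t,x)\ge1-\eta$ for $|x-x_0|\le c'(t-t_0)-C$.
\end{lemma}

\begin{proof}
Take the third barrier, with $\phi(-c't_*)-\delta\ge1-\eta$. On $[t_0-L,t_0]$ it is at most $1-\delta$, and it is at most $-\delta/2$ for large $|x-x_0|$. By Lemma~\ref{lem:far}, it lies below $u$ there if $t_0$ is large and $u\ge1-\eta$ on a sufficiently large box $Q_{B(c')}(t_0,x_0)$. In that case $u\ge1-\eta$ for $|x-x_0|\le c'(t-t_0)$. Put $B_0:=B(c/2)$. The cone of speed $c/2$ contains a box of size $B(c')$ after a time depending only on $c'$, and the lemma follows.
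\end{proof}

\subsection{Rigidity at a contact point}

The next lemma is a strong maximum principle. It needs an additional argument when $F$ is the Heaviside function and $K$ has compact support, because the front then does not feel the region far behind it.

\begin{lemma}\label{lem:rigid}
Let $U$ be a limit solution with $U(t,x)\le\phi(x-ct)$ for $t\le0$, and with equality at $(0,z_0)$ for some $z_0\in I$. Then $U(t+s,x+cs)\to\phi(x-ct)$ locally uniformly as $s\to-\infty$.
\end{lemma}

\begin{proof}
We have $\tilde w(s,y)\le W(y-cs)$ almost everywhere for $s<0$. Contact at $(t_0,x_0)$ therefore implies
\begin{equation}\label{contact}
\tilde w(s,y)=W(y-cs)\quad\text{a.e. on }\{s<t_0,\ K(x_0-y)>0\}.
\end{equation}
Under (FS) this gives contact on the closure of that set. Since $K(0)>0$, iteration yields $U=\phi(x-ct)$ for $t\le0$.

Assume (FH). Every point $(s,cs)$ of the set in \eqref{contact} is a contact point, because $U\ge u_T$ just to the left of it. Since $J_c(z_0)>0$, there is such a point for $(t_0,x_0)=(0,z_0)$. Since $K(0)>0$, contact then holds at $(s,cs)$ for all sufficiently negative $s$. Replace $U$ by any limit of the translates in the statement. Then $U\le\phi(x-ct)$ on $\bR^2$, with contact on the whole line $x=ct$. We must show equality.

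By \eqref{contact}, $\tilde w=W(x-ct)$ for $x-ct>-\ell_0$, where $\ell_0:=\sup\operatorname{supp}K$. Let $\ell\in[\ell_0,\infty]$ be maximal such that this holds for $x-ct>-\ell$, and suppose that $\ell<\infty$. Put $s_1:=\ell/c$, $\Phi(s):=\phi(-cs)$ and $k(s):=(K*\tilde w(s))(0)$. Then
\[
k(s)=\cK(-cs)\ \ (s\le0),\qquad k(s)\ge\int_{cs-\ell}^{cs}K,\qquad U(s,0)\ge u_T\ \ (0\le s\le s_1).
\]
The differential form of the profile equation \cite[Lemma~4.1]{Ishii} is
\[
\Phi(s)+\frac1{\Gamma(1-\alpha)}\int_{-\infty}^s\frac{\Phi'(\tau)}{(s-\tau)^\alpha}\,d\tau=\cK(-cs).
\]
For $s\ge0$, define
\[
k_0(s):=u_T+\frac1{\Gamma(1-\alpha)}\int_{-\infty}^0\frac{\Phi'(\tau)}{(s-\tau)^\alpha}\,d\tau .
\]
This function is continuous and strictly decreasing, and $k_0(0)=1/2$. For $s>0$ we have $(\partial_s^\alpha+1)(\Phi-u_T)=\cK(-cs)-k_0$. Applying \eqref{voc} and adding the formula for $U(s,0)-\Phi(s)$, we find
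\[
U(s,0)-u_T=\int_0^sg(s-\tau)\,(k-k_0)(\tau)\,d\tau\qquad(s\ge0).
\]
Since $\int_0^\ell K=1/2>k_0(s_1)$, there are $\gamma,\eps>0$, depending only on $\ell$, with $k-k_0\ge\gamma$ for $|s-s_1|\le\eps$.

Let $j:=(k-k_0)\one_{s>0}-\gamma\one_{s>s_1}$ and $v(s):=\int_0^\infty g(r)j(s-r)\,dr$. Then $v\ge0$ for $s\le s_1$, and $j\ge0$ for $|s-s_1|\le\eps$. Mollify with a kernel supported in $(0,\eps)$. The resulting smooth function $\hat v$ vanishes for $s\le0$, is nonnegative for $s\le s_1$, and satisfies $\partial_s^\alpha\hat v+\hat v\ge0$ on $[s_1,s_1+\eps]$. Because
\[
\partial_s^\alpha\hat v(s)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{\hat v(s)-\hat v(s-r)}{r^{1+\alpha}}\,dr,
\]
its minimum over $[0,s_1+\eps]$ cannot be negative. Hence $v\ge0$ there, that is,
\[
U(s,0)-u_T\ge\gamma(1-f(s-s_1))>0\qquad(s_1<s\le s_1+\eps).
\]
The same argument applies at every $x$, with the same $\eps$. Thus $\tilde w=1$ for $-\ell-c\eps<x-ct<-\ell$, contrary to the choice of $\ell$. So $\ell=\infty$, and $U=\phi(x-ct)$.
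\end{proof}

\subsection{Bounded width}

\begin{proposition}\label{prop:single}
There are $t_n\to\infty$ and $x_n\in\bR$ such that $u(t_n+t,x_n+x)\to\phi(x-ct)$, uniformly in $x\in\bR$ and locally uniformly in $t$.
\end{proposition}

\begin{proof}
Define the phase of the leading front by
\[
p(t):=\sup\{y: u(t,ct+y+z)\ge\phi(z)\text{ for some }z\in I\}.
\]
Then $u(t,x)<\eta$ for $x>ct+p(t)+\max I$. By Lemma~\ref{lem:far}(i), the first two barriers of Lemma~\ref{lem:barrier} apply for every $c'$, with suitable $t_0$ and $x_0$. Hence $p$ is locally bounded for large $t$, and $p(t)=o(t)$. Moreover, on any fixed left half-line, $u\ge1-\eta$ for large $t$.

For large integers $k$, let $P_k:=\sup_{[k-1,k]}p$. We call $k$ an \emph{$n$-record} if $P_j\le P_k+1/n$ for $k-n\le j\le k$. From an integer which is not an $n$-record, we can step back by at most $n$ and gain at least $1/n$ in $P$. If there were only finitely many $n$-records, this would give $P_k\le C-k/n^2$. So there are infinitely many.

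\textbf{Step 1: The solution near a record.} Let $k_n\to\infty$ be $n$-records, with $k_n\ge2n$. Choose $t_n\in[k_n-1,k_n]$, $z_n\in I$ and $x_n$ with $u(t_n,x_n+z_n)\ge\phi(z_n)$ and $x_n-ct_n\ge P_{k_n}-1/n$. A corresponding limit solution satisfies $U(0,z_0)\ge\phi(z_0)$ for some $z_0\in I$, and
\[
U(t,ct+z+y)\le\phi(z)\qquad(t\le0,\ z\in I,\ y\ge0).
\]
Wherever $t\le0$ and $U>\phi(x-ct)$, both values lie in $[0,\eta]$ or both lie in $[1-\eta,1]$. So $\mu:=\sup_{t\le0}(U-\phi(x-ct))_+$ satisfies $\mu\le\rho\mu$. Hence $\mu=0$, and Lemma~\ref{lem:rigid} applies.

This has two consequences. First, a diagonal argument gives the proposition with locally uniform convergence in $(t,x)$. Second, if $n$ is large enough, then for every $n$-record $k\ge2n$ there is a box $Q_{B_0}$, within distance $n$ of $(k,ck+P_k)$, on which $u\ge1-\eta$. Indeed, a sequence of counterexamples with $n\to\infty$ would contradict Lemma~\ref{lem:rigid}.

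Fix a large $n$ with this property. Let $k_1<k_2<\cdots$ now denote all $n$-records beyond a sufficiently late time, and put $y_i:=ck_i+P_{k_i}$. By Lemma~\ref{lem:spread},
\begin{equation}\label{cone}
u(t,x)\ge1-\eta\qquad\text{for }|x-y_i|\le\Big(c-\frac1{2n^2}\Big)(t-k_i)-C .
\end{equation}

\textbf{Step 2: Gaps between records.} Suppose that $k_{i+1}>k_i+l$ for an integer $l$. Stepping back from $k_i+l$ until we enter $[k_i-n,k_i]$ gives $P_{k_i+l}\le P_{k_i}+1/n-l/n^2$. For large $l$, \eqref{cone} gives $P_{k_i+l}\ge P_{k_i}-l/(2n^2)-C$. Hence $k_{i+1}-k_i$ is bounded.

Next, $u<\eta$ on $[k_i-n,k_i]\times[y_i+C,\infty)$. Since $n$ is large, Lemma~\ref{lem:far} allows us to use the first barrier with $c'=2c$, $t_0=k_i$ and $x_0=y_i+C$. Consequently there is $C_1>0$ such that
\[
y_{i+1}\le y_i+C_1,\qquad ct+p(t)\le y_i+C_1\quad(k_i\le t\le k_{i+1}).
\]

\textbf{Step 3: The cones cover the region behind the front.} Let $t\in[k_j,k_{j+1})$ be large and $x\le ct+p(t)-C_2$, where $C_2>C_1$. If $x<y_1$, we already know that $u(t,x)\ge1-\eta$. Otherwise let $i\le j$ be the largest index with $y_i\le x$. Then $i<j$, $0\le x-y_i\le C_1$, and
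\[
C_2-C_1\le y_j-y_i\le C_1(j-i)\le C_1(t-k_i).
\]
For large $C_2$, \eqref{cone} gives $u(t,x)\ge1-\eta$.

Thus the transition from $u\ge1-\eta$ to $u<\eta$ takes place in an interval of bounded length. Along the sequence of Step~1, this interval contains $x_n+ct$, where $u$ tends to $u_T$. Lemma~\ref{lem:far} now makes the convergence uniform in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Existence is Proposition~\ref{prop:wave}. Let $(\hat c,\hat\phi)$ be any wave. From $\sup\hat\phi\le F^+(\sup\hat\phi)$ and the analogous lower bound, we get $0\le\hat\phi\le1$. So $\hat\phi(x-\hat ct)$ is uniformly continuous and satisfies \eqref{approx} and Lemma~\ref{lem:far}(i). Nothing else was used in Proposition~\ref{prop:single}. In its conclusion, $x_n-\hat ct_n$ must be bounded. Hence $\hat\phi(x+x_0-\hat ct)\equiv\phi(x-ct)$ for some $x_0$.
\end{proof}

\section{Convergence to asymptotic traveling waves}\label{sec:conv}

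We now study functions close to a wave with a slowly varying phase. Consider a triple $(u,w,X)$ defined for $t\le0$, where $w\in F(u)$ and $X$ is a Lipschitz function of $t$. Its \emph{error} and \emph{defect} are
\[
e(t,x):=u(t,x)-\phi(x-X(t)),\qquad R:=u-\cT w .
\]
We call the triple \emph{$d$-flat} if $|X'-c|\le d$ and $|e|\le d$.

\subsection{The error away from the front}

Suppose that $|e|\le\eta$. For $x-X(t)\notin I$, we write $F(u)-W(x-X(t))=ae$, where $a=a(t,x)\in[0,\rho]$ is the mean of $F'$ between $\phi(x-X(t))$ and $u$. For $x-X(t)\in I$, we set $a:=0$.

\begin{lemma}\label{lem:error}
There is $\omega\in C_0(\bR)$ with the following property. Suppose that $d\le d_0$, $|X'-c|\le d$, $|e|\le\eta$ everywhere, and $|e|\le d$ for $x-X(t)\in I$. Then
\[
|e-R-\cT(ae)|\le d\,\omega(x-X(t)).
\]
\end{lemma}

\begin{proof}
Write $z=x-X(t)$. The difference between $\cT[W(x-X(t))]$ and $\phi(z)$ is bounded by \eqref{speed} with $\ell=0$ and $c_{1,2}=c\mp d$. This bound has the required form, since $V'\in L^1$ and $f(+\infty)=0$.

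By \eqref{key}, we have $|w-W(z)-ae|\le M(z):=\one_I(z)[W(z-Ad)-W(z+Ad)]$, and $\int M\le2Ad$. The substitution $s=X(t)-X(t-r)$ and the monotonicity of $g$ bound the contribution of this term by
\[
\frac2c\int_0^\infty g\Big(\frac s{2c}\Big)(K*M)(z+s)\,ds=4J_{2c}*M(z)\le8Ad\sup_{y\in I}J_{2c}(z-y).\qedhere
\]
\end{proof}

\subsection{The linearized equation}

In the moving frame, the linearized operator is
\[
\cL v(t,z):=\int_0^\infty g(r)\int_\bR K(z+cr-y)\,v(t-r,y)\,\nu(dy)\,dr .
\]
On time-independent functions, $\cL\chi=J_c*(\chi\nu)$. Since $K*(\psi\nu)=|V'|$, we have $\cL\psi=\psi$ and $\cL(t\psi)=t\psi-\zeta$. Note that $\zeta\in BC(\bR)$, because $rg(r)$ is bounded, and that $\zeta>0$ on $I$.

\begin{lemma}\label{lem:linear}
\begin{itemize}
\item[(i)] Let $v=\cL v$ be continuous on $(-\infty,0]\times\bR$, and let $v-q(t)\psi(z)$ be bounded for some Lipschitz function $q$. Then $v$ is a constant multiple of $\psi$.
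\item[(ii)] The range of $1-\cL$ on $BC(\bR)$ is the kernel of a bounded functional $\pi$ with $\pi(\zeta)=1$ and $\Lambda:=\pi(1)>0$. If $\chi_k\in BC(\bR)$ tend to zero boundedly and pointwise, then $\pi(\chi_k)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with three observations on bounded continuous functions.

(a) If $v\le\cL v$ and $M:=\sup_{t\le0,\,z\in I}v/\psi$, then $v\le M\psi$ everywhere. Indeed, $\nu\le\rho\,dz$ outside $I$, so $\sup(v-M\psi)_+\le\rho\sup(v-M\psi)_+$.

(b) If $v=\cL v\le0$ vanishes at $(0,z_0)$ with $z_0\in I$, then $v(t,\cdot)=0$ for all sufficiently negative $t$. Under (FS), $\nu$ has full support, and zeros propagate as in \eqref{contact}. Under (FH), $v(-r,0)=0$ for some $r$, since $J_c(z_0)>0$. Then $v(t,0)=0$ for all $t\le-r$, since $K(0)>0$, and the claim follows from $v=\cL v$.

(c) No $\chi\in BC(\bR)$ satisfies $\chi\le\cL\chi$ with strict inequality on $I$. This follows from (a), by evaluating at a maximum point of $\chi/\psi$ on $I$.

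(i) Let $v_s:=v-v(\cdot-s,\cdot)$ for $s>0$. Suppose first that $v$ is bounded, and put $M:=\sup_{t\le0,\,z\in I}v_s/\psi$. The equation makes the backward time translates of $v$ locally equicontinuous. Along a maximizing sequence they converge to a bounded solution $\hat v$. By (a) and (b), $\hat v_s=M\psi$ for all sufficiently negative $t$. Boundedness forces $M=0$, so $v_s\le0$. The same holds for $-v$, so $v$ is independent of $t$. By (a) and (b) again, $v$ is a multiple of $\psi$.

In general $v_s$ is a bounded solution, so $v_s=\lambda(s)\psi$ with $\lambda$ continuous and additive. Hence $v=v(0,\cdot)+\lambda_1t\psi$ for a constant $\lambda_1$, and $(1-\cL)v(0,\cdot)=-\lambda_1\zeta$. By (c), $\lambda_1=0$, and the bounded case applies.

(ii) Write $\cL=\cL_1+\cL_2$, according to $y\in I$ or $y\notin I$. Then $\cL_1$ is compact on $BC(\bR)$, because $J_c\in C_0(\bR)$, and $\|\cL_2\|\le\rho$. So $1-\cL$ is Fredholm of index zero, and by (i) its range has codimension one. By (c), the range contains neither $\zeta$ nor a positive function. This gives the normalization, and also $\Lambda>0$, since $1-\Lambda\zeta$ is in the range. The last assertion follows from $\pi=\sum_{j\ge0}\pi\cL_1\cL_2^{\,j}$ and dominated convergence.
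\end{proof}

The next lemma transfers these facts to the nonlinear problem. Its second part allows a rough forcing term, which is why Theorem~\ref{thm:second} needs no regularity of $u_0$.

\begin{lemma}\label{lem:blowup}
Let $(u_n,w_n,X_n)$ be $d_n$-flat, with $d_n\to0$ and $X_n(0)=0$. Suppose that $R_n(t,x)/d_n-\beta_n(x)\to0$ locally uniformly, for Borel functions with $|\beta_n|\le1$.
\begin{itemize}
\item[(i)] If $\beta_n=0$, then a subsequence of $v_n(t,z):=(u_n(t,ct+z)-\phi(z))/d_n$ converges locally uniformly to a constant multiple of $\psi$.
\item[(ii)] There is a function $\eps(\ell)$, independent of the sequence and tending to $0$ as $\ell\to\infty$, such that
\[
\limsup_{n\to\infty}\Big|\frac{X_n(0)-X_n(-\ell)-c\ell}{d_n}-\Lambda\int_{-\ell}^0\beta_n(cs)\,ds\Big|\le\ell\,\eps(\ell).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Compactness.} Put $\Theta_n(s,y):=(w_n(s,y)-W(y-cs))/d_n$. With $x=ct+z$, we have $v_n=R_n/d_n+\cT\Theta_n$. By \eqref{key}, with $\theta:=d_n(|s|+A)$,
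\[
|K*\Theta_n(s)(x)|\le1+d_n^{-1}\big[V(x-cs-\theta)-V(x-cs+\theta)\big].
\]
For $s=t-r$ and $r\ge|t|+A$, we have $\theta\le2d_nr$. So by \eqref{speed}, the part $r>\ell$ of $\cT\Theta_n$ is $O(\ell^{-\alpha})$, uniformly in $n$ and $x$, when $\ell\ge|t|+A$.

Consider a bounded time interval. Under (FS), $\Theta_n$ is bounded. Under (FH), $\Theta_n(s)$ has bounded mass and is supported in $|y-cs|\le\theta$. In both cases $K*\Theta_n$ is bounded and locally equicontinuous in $x$. Since $g\in L^1$, the functions $\cT\Theta_n$ are locally equicontinuous in $(t,x)$. Along a subsequence,
\[
v_n(t,z)-\beta_n(ct+z)\to v(t,z),\qquad (X_n(t)-ct)/d_n\to q(t)
\]
locally uniformly, and $\beta_n\to\beta$ weakly-$*$. Here $v$ is continuous, $q$ is $1$-Lipschitz, and $|v-q\psi|\le2$.

\textbf{Step 2: The limit equation.} Under (FS), $\Theta_n=F'(\phi)v_n+o(1)$ in the moving frame, on bounded time intervals. Under (FH), let $y$ range over a compact subset of $(-\infty,0)$. Then $w_n(\cdot,y)$ passes from $0$ to $1$ within $o(d_n)$ of the time
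\[
\frac yc-d_n\,\frac{v(y/c,0)+\beta_n(y)}{c\psi(0)} .
\]
Integrating first in time, we obtain for $\varphi\in C_c((-\infty,0)\times\bR)$
\[
\iint\Theta_n\varphi\,ds\,dy\longrightarrow\int\frac{v(s,0)+\beta(cs)}{\psi(0)}\,\varphi(s,cs)\,ds .
\]
In both cases, these limits and the bounds of Step~1 give
\begin{equation}\label{linear}
v=\cL\big[v+\beta(ct+z)\big].
\end{equation}
Assertion (i) now follows from Lemma~\ref{lem:linear}(i).

\textbf{Step 3: Averaging.} Let $\bar v(z)$, $\bar\beta$ and $\bar q$ be the means of $v(t,z)$, $\beta(ct)$ and $q'(t)$ over $[-\ell,0]$. The bounds on $v-q\psi$, $\beta$ and $q'$ give
\begin{multline*}
\frac1\ell\int_{-\ell}^0\big[v(t-r,y)+\beta(c(t-r)+y)\big]dt\\
=\bar v(y)+\bar\beta-r\bar q\psi(y)+O\Big((1+r\psi(y))\min\Big\{1,\frac{r+|y|}\ell\Big\}\Big).
\end{multline*}
Averaging \eqref{linear}, we obtain
\[
(1-\cL)\bar v=\bar\beta\,\cL1-\bar q\zeta+\chi_\ell.
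\]
Here $|\chi_\ell|$ has a majorant, independent of $(v,q,\beta)$, which tends to zero boundedly and pointwise as $\ell\to\infty$. Apply $\pi$ and use $\pi(\cL1)=\pi(1)$. This gives $\bar q-\Lambda\bar\beta=\pi(\chi_\ell)$. By Lemma~\ref{lem:linear}(ii), the right side tends to zero uniformly over all limits $(v,q,\beta)$. This proves (ii).
\end{proof}

\subsection{The rate of convergence}

We return to a solution of \eqref{eq:main}. For $t\ge1$, define the continuous function
\[
D(t):=\inf_{y\in\bR}\ \sup_{t-1\le s\le t}\ \sup_{x\in\bR}|u(s,x)-\phi(x-cs-y)| .
\]

\begin{lemma}\label{lem:improve}
There are $d_1,C>0$ such that, if $L\ge1$, $t\ge2L$ and $\sup_{[t-L,t]}D\le d\le d_1$, then $D(t)\le d/4+Cf(L)$.
\end{lemma}

\begin{proof}
Otherwise there are $t_n$, $L_n$ and $d_n\to0$ as in the statement with $D(t_n)>d_n/4+nf(L_n)$. Then $f(L_n)=o(d_n)$, and so $L_n\to\infty$. Since $\psi(0)>0$, nearly optimal shifts for consecutive unit intervals differ by $O(d_n)$. We interpolate them linearly, and replace $(u,w)$ by the wave before time $t_n-L_n$. After a translation we obtain $Cd_n$-flat triples. Their defects are $O(f(L_n/2))=o(d_n)$ on $[-L_n/2,0]\times\bR$. By Lemma~\ref{lem:blowup}(i), along a subsequence,
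\[
v_n:=(u_n(t,ct+z)-\phi(z))/d_n\longrightarrow\lambda\psi
\]
locally uniformly.

Let $\mu$ be the supremum of $\limsup|e_n(s_n,x_n)|/d_n$ over all bounded sequences $s_n\le0$ and all sequences with $|x_n|\to\infty$. Lemma~\ref{lem:error} and Fatou's lemma give $\mu\le\rho\mu$, so $\mu=0$. Since $\psi\in C_0(\bR)$, it follows that $v_n\to\lambda\psi$ uniformly on $[-1,0]\times\bR$. Shifting the wave by $\lambda d_n$ gives $D(t_n)=o(d_n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{rate}]
Given $d\in(0,d_1]$, choose $L$ with $Cf(L)<d/2$. By Proposition~\ref{prop:single}, $D<d$ on some late interval of length $L$. By Lemma~\ref{lem:improve}, there is no first later time at which $D=d$. Hence $D(t)\to0$. Taking $L=t/2$, we get
\[
D(t)\le\tfrac14\sup_{[t/2,t]}D+Ct^{-\alpha}
\]
for large $t$. Since $2^\alpha<4$, this implies $D(t)=O(t^{-\alpha})$. Because $\psi(0)>0$, a nearly optimal shift $y$ satisfies $x^*(s)=cs+y+O(t^{-\alpha})$ on $[t-1,t]$. This proves \eqref{rate}.
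\end{proof}

\section{Long-time asymptotics of the threshold location}\label{sec:loc}

The error of order $t^{-\alpha}$ may lie far behind the front, where it has little effect on the motion. In this section we localize the error and then integrate the speed.

Let $X$ be piecewise linear, with $X(k)=x^*(k)$ for all large integers $k$ and with slope $c$ at earlier times. Put $e:=u-\phi(x-X(t))$ and
\[
\sigma(t):=|X'(t-0)-c|+\sup_{z\in I}|e(t,X(t)+z)| .
\]
The proof of \eqref{rate} shows that, for large $t$,
\begin{equation}\label{crude}
\sigma(t)+\sup_x|e(t,x)|\le Ct^{-\alpha},\qquad|x^*(t)-X(t)|\le C\sigma(t).
\end{equation}

\subsection{The error behind the front}

Let $\bar m(x):=x^{-1}\int_0^xm$ and $h(t):=t^{-\alpha}\bar m(t)$. Then $\bar m\ge m$ is non-increasing and $x\bar m(x)$ is non-decreasing. In particular, $h(t)\le h(s)\le(t/s)^{1+\alpha}h(t)$ for $s\le t$, and $t^{-1-\alpha}\le Ch(t)$ for $t\ge1$. Direct integration gives
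\begin{equation}\label{hardy}
th(t)\le N(t),\qquad\int_0^th\le\frac{N(t)}\alpha,\qquad t^{-1-\alpha}\int_{T'}^th\le\frac{h(t)}{\alpha(T')^{\alpha}} .
\end{equation}

Set $\Omega(x):=\min\{1,M_0\bar m(x)\}$ for $x>0$, and $\Omega(x):=1$ for $x\le0$. If $M_0$ is large, then $\Omega(x)<1$ only for large $x$. At such points $\cK(x/2)\le2\Omega(x)/M_0$, and $\Omega(x-y)\le\Omega(x)\max\{1,x/(x-y)\}$ for $y\le x/2$. We may therefore fix $M_0$ so that
\begin{equation}\label{weight}
K*\Omega\le\rho^{-1/2}\Omega .
\end{equation}
Since $W\le\rho\phi+\one_{z\le\max I}$ and $\phi\le V$, we have $V\le\rho K*V+C\Omega$. Iteration gives $V\le C\Omega$. Also $|u_0|\le C\Omega$. Hence, for $s\le t$,
\begin{equation}\label{Ybound}
|Y(t,x)|\le Cf(t)\Omega(x),\qquad|Y(t,x)-Y(s,x)|\le C(f(s)-f(t))\Omega(x),
\end{equation}
and the same bounds hold for $b$.

For large $T$, define a triple on $t\le T$ as follows. Let $X_T=X$ on $[T/2,T]$, continued backward with slope $c$. Keep $(u,w)$ on $[T/2,T]$, and use $(\phi,W)(x-X_T(t))$ for $t<T/2$. For $3T/4\le t\le T$, its defect $R_T$ satisfies
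\begin{align*}
R_T(t,x)-b(t,x)&=\int_0^{T/2}g(t-s)\big[(K*w(s))(x)-V(x-cs)\big]ds\\
&\quad+\int_{-\infty}^{T/2}g(t-s)\big[V(x-cs)-V(x-X_T(s))\big]ds .
\end{align*}
By \eqref{key}, $|K*w(s)-V(\cdot-X(s))|\le C\sigma(s)+K*|e(s)|$ for large $s$. The remaining terms are covered by \eqref{shift} with $P=C+\int_0^T\sigma$. Thus
\begin{equation}\label{Xi}
|R_T-b|\le\Xi(T,x):=CT^{-1-\alpha}\Big(1+\int_0^T\big[\sigma(s)+(K*|e(s)|)(x)\big]ds\Big).
\end{equation}
Lemma~\ref{lem:error} now gives
\begin{multline}\label{master}
\Big|e(T,x)-b(T,x)-\int_0^{T/2}g(r)\big(K*(ae)(T-r)\big)(x)\,dr\Big|\\
\le\Xi(T,x)+\omega(x-X(T))\sup_{[T/2,T]}\sigma .
\end{multline}

\begin{lemma}\label{lem:outer}
We have $T^\alpha(e-Y)(T,x)\to0$ as $T\to\infty$ and $x-X(T)\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{crude}, $\Xi=O(T^{-2\alpha})$. By \eqref{Ybound},
\[
Y(T)=b(T)+\rho_1\int_0^{T/2}g(r)\,K*Y(T-r)\,dr+O(T^{-2\alpha}).
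\]
Subtract this from \eqref{master}. In the stated limit, $a\to\rho_1$ and $\omega\to0$. By Fatou's lemma, the finite upper limit $\mu$ of $T^\alpha|e-Y|$ satisfies $\mu\le\rho_1\mu$. Hence $\mu=0$.
\end{proof}

\subsection{The error near the front}

\begin{proposition}\label{prop:local}
For large $t$, we have $\sigma(t)\le Ch(t)$ and $|e(t,x)|\le C(h(t)+t^{-\alpha}\Omega(x))$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Reduction to $\sigma$.} For a large $T_1$ and $T\ge2T_1$, put
\[
M=M(T):=1+\sup_{[T_1,T]}\frac\sigma h,\qquad S:=1+\sup_{T_1\le t\le T,\ x\in\bR}\frac{|e(t,x)|}{Mh(t)+t^{-\alpha}\Omega(x)} .
\]
By \eqref{hardy} and \eqref{weight}, for $T_1\le t\le T$ and any $T'\ge T_1$,
\begin{equation}\label{Xi2}
\Xi(t,x)\le CT't^{-1-\alpha}+CS\big[M(T')^{-\alpha}h(t)+t^{-2\alpha}\Omega(x)\big].
\end{equation}
Apply \eqref{master} at a time $t\in[2T_1,T]$. Its integral term is at most
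\[
\sqrt\rho\,S\,\big(Mh(t)+t^{-\alpha}\Omega(x)\big)\int_0^{t/2}g(r)(1-r/t)^{-1-\alpha}\,dr,
\]
and the last integral tends to $1$ as $t\to\infty$. Taking $T'=T_1$, we get $S\le C(T_1)+(\sqrt\rho+o(1))S$, where $o(1)$ refers to $T_1\to\infty$. We fix $T_1$ so large that $S$ is bounded independently of $T$. It remains to bound $M$.

\textbf{Step 2: A flat triple.} Modify the triple associated with $T$ by using $(\phi,W)(x-X_T(t))$ also for $x<cT/8$. By Step~1, the new triple is $CMh(T)$-flat. At points $(t,x)$ with $t\le T$ within a fixed distance of $(T,X(T))$, its defect is
\[
\tilde R_T=R_T+\int_{T/2}^tg(t-s)\int_{-\infty}^{cT/8}K(x-y)(ae)(s,y)\,dy\,ds .
\]
In this integral, $ae=\rho_1Y+o(T^{-\alpha})$ by Lemma~\ref{lem:outer}. The kernel has mass at most $\cK(cT/2)\le C\bar m(T)$ there. Put $Y_T:=Y(T,\cdot)\one_{[cT/8,\infty)}$, so that $|Y_T|\le Ch(T)$. By \eqref{Ybound}, the integral equals $\rho_1K*(Y(T)-Y_T)(x)+o(h(T))$. Using \eqref{Xi} and $b=Y-\rho_1K*Y$, we obtain at these points
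\begin{equation}\label{defect}
\tilde R_T(t,x)=(Y_T-\rho_1K*Y_T)(x)+O(\Xi(T,x))+o(h(T)).
\end{equation}

\textbf{Step 3: Boundedness of $M$.} Suppose that $M(T)\to\infty$. Choose integers $T_n\to\infty$ with $\sup_{(T_n-1,T_n]}\sigma/h=M(T_n)-1$, and let $d_n:=CM(T_n)h(T_n)$. Since $T'$ is arbitrary in \eqref{Xi2}, the defect \eqref{defect} is $o(d_n)$. By Lemma~\ref{lem:blowup}(i), along a subsequence and locally uniformly,
\[
u(T_n+t,X(T_n)+ct+z)=\phi(z)+\lambda d_n\psi(z)+o(d_n).
\]
Hence $x^*(T_n+t)=X(T_n)+ct+\lambda d_n+o(d_n)$. Taking $t=0$ gives $\lambda=0$. Taking $t=-1$ then gives $X'-c=o(d_n)$ on $(T_n-1,T_n)$. So $\sigma=o(d_n)$ on $(T_n-1,T_n]$, contrary to the choice of $T_n$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:conv}]
For fixed $y$,
\[
\int_0^\infty g(t+r)V(-\sqrt t-y+cr)\,dr\le\frac{2\sqrt t}c\,g(t)+f(t)V(\sqrt t-y)=o(f(t)).
\]
Fatou's lemma and Lemma~\ref{lem:outer} therefore give
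\[
\liminf_{t\to\infty}\frac{e(t,-\sqrt t)}{f(t)}=\liminf_{t\to\infty}\frac{Y(t,-\sqrt t)}{f(t)}\ge\frac{\liminf_{x\to-\infty}u_0(x)}{1-\rho_1}.
\]
In \eqref{lower}, only shifts $y=X(t)+O(t^{-\alpha})$ can be nearly optimal. They change the value of the wave at $-\sqrt t$ by $o(t^{-\alpha})$, since $\psi\in C_0(\bR)$. This proves \eqref{lower}.

Under the hypotheses of \eqref{exact}, we have $|b|\le f$, so $|Y|\le f/(1-\rho_1)$. We also have $h=o(f)$. Use Lemma~\ref{lem:outer} for $x\le ct/2$ and Proposition~\ref{prop:local} for $x>ct/2$. Since $x^*-X=O(h)$, this gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since $x^*-X=O(h)$, it suffices to study $X$. Assertion (i) follows from $|X'-c|\le Ch$ and \eqref{hardy}, noting that $h=O(t^{-1-\alpha})$ if $m$ is integrable.

Let $N(+\infty)=\infty$. Then $m$ is not integrable, so $T^{-1-\alpha}=o(h(T))$. By \eqref{Xi2}, $\Xi=o(h(T))$ in \eqref{defect}. We may thus apply Lemma~\ref{lem:blowup}(ii) along any sequence $T\to\infty$, with $d=Ch(T)$ and $\beta=d^{-1}(Y_T-\rho_1K*Y_T)(X(T)+\cdot)$. We have
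\[
\Big|\int_{-\ell}^0(K*Y_T-Y_T)(X(T)+cs)\,ds\Big|\le Ch(T)\int_\bR K(y)\min\{|y|,\ell\}\,dy,
\]
and the last integral is $o(\ell)$. Also, $X(T)\sim cT$, $X'\to c$ and \eqref{Ybound} give, for fixed $\ell$,
\[
\int_{-\ell}^0Y_T(X(T)+cs)\,ds=\int_{X(T-\ell)/c}^{X(T)/c}Y(s,cs)\,ds+o(h(T)).
\]
Put $Z(T):=X(T)-cT-\Lambda(1-\rho_1)\int_0^{X(T)/c}Y(s,cs)\,ds$. We have shown that for every $\eps>0$ there is $\ell$ such that
\[
|Z(T)-Z(T-\ell)|\le\eps\ell h(T)\le\eps\int_{T-\ell}^Th
\]
for all large $T$. Summing and using \eqref{hardy}, we find $Z(t)=o(N(t))$. Replacing the upper limit $X(t)/c$ by $t$ costs $o(th(t))=o(N(t))$. This proves \eqref{second}.
\end{proof}

\subsection{The law of motion}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
\textbf{Step 1: The differential equation.} The function $G_t(v):=\int_0^tg(r)\cK(vr)\,dr$ is strictly decreasing in $v$. Its derivative is bounded away from zero for $t\ge1$ and $v\in[c/2,2c]$. Moreover, $|G_t-G_s|\le f(s)-f(t)$ for $s\le t\le\infty$. So for large $t$, \eqref{law} determines $\xi'=c+O(f(t))$ as a function of $(t,\xi)$, which is continuous for large $\xi$. Solutions exist by Peano's theorem.

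Since $u_0$ is bounded and eventually monotone, the variation of $f(\cdot)u_0(\xi(\cdot))$ on $[t,\infty)$ is $O(f(t))$. Hence every solution satisfies
\begin{equation}\label{var}
\Var(\xi';[t,\infty))\le C(1+t)^{-\alpha}.
\end{equation}
We redefine $\xi$ linearly before a large time, so that \eqref{var} and $c/2\le\xi'\le2c$ hold for all $t\ge0$.

\textbf{Step 2: The residual is summable.} Let $\Delta(t,r):=\xi(t)-\xi(t-r)$ and
\[
\mathcal E(t):=\int_0^tg(r)\,\big|\cK(\Delta(t,r))-\cK(r\xi'(t))\big|\,dr .
\]
Let $\ell\in\{1,2,4,\dots\}$, $t\in[k-1,k]$ and $r\le\min\{2\ell,t\}$. Then $|\Delta/r-\xi'(t)|\le\theta_{k,\ell}$, where
\[
\theta_{k,\ell}:=\Var(\xi';[k-3\ell,k])\quad(k\ge6\ell),\qquad\theta_{k,\ell}:=Ck^{-\alpha}\quad(k<6\ell).
\]
By \eqref{var}, $\sum_k\theta_{k,\ell}\le C\ell^{1-\alpha}$. Apply \eqref{speed} with $V=\cK$ and $z=0$. The part $\ell\le r\le2\ell$ of $\mathcal E(t)$ is at most $C\theta_{k,\ell}\ell^{-\alpha}\cK(c\ell/2)$, and the part $r\le1$ is at most $C\theta_{k,1}$. By \eqref{K2},
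\begin{equation}\label{summable}
\sum_k\sup_{[k-1,k]}\mathcal E\le C+C\sum_{\ell\text{ dyadic}}\ell^{1-2\alpha}\cK(c\ell/2)<\infty .
\end{equation}

\textbf{Step 3: Comparison.} Let $y:=x^*-\xi$ after a large time $T_0$, and $y:=0$ before it. By \eqref{crude}, the oscillation of $y$ over intervals of fixed length tends to zero. For $s\ge T_0$, we have $w(s,\cdot)\le\one_{(-\infty,x^*(s)]}$. Evaluate \eqref{mild} at $x^*(t)$, where $u=u_T$ by continuity, and subtract \eqref{law}. For large $t$ this gives
\begin{multline}\label{renewal}
\int_0^tg(r)\big[\cK(\Delta)-\cK(\Delta+y(t)-y(t-r))\big]dr\\
\le\mathcal E(t)+Ct^{-1-\alpha}+f(t)|u_0(x^*(t))-u_0(\xi(t))|=:\mathcal E_1(t).
\end{multline}

Fix $r_0\in(0,1)$ with $K\ge K(0)/2$ on $[0,5cr_0]$. Let $L\ge2$, let $T$ be large, and let $T'>T$. Put
\[
S:=1+\sup_{[0,T']}|y|,\qquad\tau_k:=\min\{T+kr_0,T'\},\qquad M_k:=\sup_{[T-L,\tau_k]}y .
\]
Suppose that $M_k>M_{k-1}$. Use \eqref{renewal} at times $t\in(\tau_{k-1},\tau_k]$ with $y(t)\to M_k$. In the limit, the integrand is nonnegative for $r\le t-T+L$. The range $r_0\le r\le2r_0$ contributes at least $(M_k-M_{k-1})/C$, since $\Delta\le4cr_0$ there and $M_k-M_{k-1}\le cr_0$. By \eqref{shift}, the range $r>t-T+L$ contributes at least $-CSg(t-T+L)$. Therefore
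\[
M_k-M_{k-1}\le C\sup_{\tau_{k-1}<t\le\tau_k}\big[\mathcal E_1(t)+Sg(t-T+L)\big].
\]
We sum over $k$. The terms containing $u_0$ contribute at most $CSf(T)$, because $u_0$ is bounded and eventually monotone and $|x^*-\xi|\le S$. Using \eqref{summable}, we obtain
\[
y(T')-y(T)\le\big(Cf(L/2)+o(1)\big)S\qquad(T\to\infty),
\]
uniformly in $T'$.

The same argument applies, with reversed inequalities, to $x_*(t):=\inf\{x:u(t,x)\le u_T\}$. By \eqref{crude}, $x^*-x_*\to0$. Since $L$ is arbitrary, there is a function $\eps(T)\to0$ such that
\[
|y(T')-y(T)|\le\eps(T)\Big(1+\sup_{[0,T']}|y|\Big)\qquad(T'>T).
\]
Choosing $T$ with $\eps(T)\le1/2$ shows that $y$ is bounded. The same inequality then shows that $y$ converges.
\end{proof}

\section{Concluding remarks}\label{sec:dis}

For nonzero speed, all front-like solutions have the same limiting profile and approach it at the same rate. The tails of the datum and of the kernel remain visible in the location of the front.

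Condition \eqref{U} cannot be replaced by equality in this generality. For $u_T=1/2$ and a compactly supported kernel, \cite[Example~4.2]{Ishii} gives a stationary state with three threshold points. It satisfies \eqref{I} and does not approach the monotone profile.

Some problems are not settled here. We have not treated balanced sigmoidal rates. We have not obtained the location up to $o(1)$ when $N(+\infty)=\infty$ and the hypotheses of Theorem~\ref{thm:law} fail; in that case Theorem~\ref{thm:second} gives it up to $o(N(t))$. Finally, localized data and kernels that change sign lie outside the present results.

\end{document}
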